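# Eigenvarieties for algebraic automorphic forms via finite matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Loeffler's theorem on eigenvarieties for reductive groups that are compact modulo centre at infinity, for an arbitrary parabolic subgroup at $p$, together with the accompanying control and density theorems. The eigenvariety machine is replaced by one observation: the cokernel of $1-tU$ is locally the cokernel of a finite square matrix. We also show that one clause of the original statement needs an extra hypothesis.

## 1. Introduction

### 1.1. Main results

Let $G$ be a connected reductive group over a number field $F$, with $G(F\otimes\mathbb R)$ compact modulo centre. Let $\mathfrak p$ be a prime of $F$ above $p$, and $P$ a parabolic subgroup of $G$ over $F_\mathfrak p$. Loeffler [Lo] attached to these data spaces of overconvergent forms, which vary over a weight space $\mathcal W$ and carry a compact Hecke operator $U$. His main theorem [Lo, §3.12] says that their finite slope systems of eigenvalues are the points of a reduced rigid space, equidimensional of dimension $\dim\mathcal W$, with Zariski-open image in $\mathcal W$.

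We shall prove this directly (theorem 3.6.1), with no assumption on $G$ at $\mathfrak p$. We also reprove that forms of small slope are classical (theorem 3.3.1), and that classical points are dense over good components of $\mathcal W$ (corollary 3.7.2).

The method is as follows. Over an affinoid in $\mathcal W\times\mathbf A^1$, with $t$ the coordinate on $\mathbf A^1$, the operator $tU$ is a finite rank operator plus one of norm less than 1. The elementary isomorphism $\operatorname{coker}(1-ab)\cong\operatorname{coker}(1-ba)$ then presents $\operatorname{coker}(1-tU)$ by a square matrix $Q\equiv1 \bmod t$. The eigenvariety is the spectrum of the Hecke algebra acting on this cokernel. Finiteness of $Q$ gives base change and gluing, and the adjugate of $Q$ gives equidimensionality.

The theorem in [Lo] also asserts that the image meets only finitely many components of $\mathcal W$. This is false in general, as we show in §4. We prove it under a hypothesis which holds whenever $F_\mathfrak p=\mathbb Q_p$ or the arithmetic subgroups of $G$ are finite.

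### 1.2. Relation to other constructions

The proof in [Lo] rests on the machine of [CM] and [Bu2], of which [Lu] is a modern account. That machine needs Fredholm determinants on Banach modules, Riesz theory in families, and a special admissible cover of the spectral variety. The geometry of its output is then obtained from [Co, §4] and [Ch, §6.4]. Hill and Loeffler [HL] give a second construction, using essentially admissible locally analytic representations. None of these theories is used here.

The control theorem in [Lo] goes through duality for generalised Verma modules and Lepowsky's resolution, and that of [BW] through a locally analytic version of this resolution. We keep the norm estimate of [Bu1, Ch, Lo]. The remaining input is replaced by a dimension count and the textbook presentation of irreducible representations.

The closest earlier work is that of Emerton [Em, prop. 2.2.6] and Tarrach [Ta, thm. 6.1], who also produce coherent sheaves from compact operators without slope decompositions. Tarrach returns to Fredholm hypersurfaces for geometric properties. Our point is that a square presentation already yields them.

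Several other ideas are borrowed. Splitting a compact operator into a finite rank part and a small part is due to Schmidt [Sc]; compare also the Fredholm property in [CS]. The polydisc case of lemma 3.5.1 uses unique factorisation as in [CM, §1.3] and [Co, §4], and §3.7 follows the plan of [Ch, §6.4]. The definitions of the spaces of forms are Loeffler's, but no result of [Lo] is assumed. We use basic affinoid algebra [BGR] and the irreducible components of rigid spaces [Co, §2] freely.

## 2. Families of induced representations

Let $L/\mathbb Q_p$ be finite, with uniformiser $\varpi$, and let $E\supseteq L$ be complete and discretely valued, with $|p|=p^{-1}$. Let $G$ be connected reductive over $L$, with opposite parabolics $P=MN$ and $\overline P=M\overline N$. Write $T$ for the maximal split torus in the centre of $M$, and $H=M/M^{\rm der}$. The weights of $T$ on $\mathfrak n=\operatorname{Lie}N$ are the *free roots*. As in [Lo, §2], we fix:

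* a discrete, cocompact, torsion-free subgroup $\Sigma\subset T(L)$, with submonoid $\Sigma^+$ defined by $|\alpha(z)|\ge1$ for all free $\alpha$, and an element $\eta\in\Sigma$ with $|\alpha(\eta)|>1$ for all free $\alpha$;
* a compact open subgroup $G_0=\overline N_0M_0N_0$ of $G(L)$, with $z^{-1}N_0z\subseteq N_0$ and $z\overline N_0z^{-1}\subseteq\overline N_0$ for $z\in\Sigma^+$;
* an $\mathcal O_L$-lattice $\mathfrak g_1\subset\mathfrak g=\operatorname{Lie}G$, graded by the weights of $T$, such that for $k\ge1$ the exponential identifies $\mathfrak g_k=\varpi^{k-1}\mathfrak g_1$ with an open normal subgroup $G_k=\overline N_kM_kN_k$ of $G_0$;
* a finite-dimensional locally $L$-analytic representation $V$ of $M_0$ over $E$, normed by an $M_0$-stable lattice.

Here $N_k=N\cap G_k$, $\mathfrak n_k=\mathfrak n\cap\mathfrak g_k$, and so on. For example, one may take $G_0=G_1$ with $\mathfrak g_1$ a small multiple of any graded lattice. For $s\in X^\bullet(T)$ put $v(s)=-\operatorname{ord}_p s(\eta)$; this is positive on free roots.

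### 2.1. Analytic induction

Banach algebras will be commutative with power-multiplicative norm, as are complete fields and reduced affinoid algebras over them. Let $A$ be a Banach $E$-algebra and $\kappa:H_0\to A^\times$ a locally $L$-analytic character, where $H_0$ is the image of $M_0$ in $H(L)$. Then $\rho=V\otimes\kappa$ is an isometric action of $M_0$ on $V\otimes A$. Extend it to $\overline N(L)\Sigma M_0$, trivially on $\overline N(L)\Sigma$. The open set
$$\Omega=\overline N(L)\Sigma G_0=\overline N(L)\Sigma M_0\times N_0$$
is stable under right multiplication by $G_0$ and $\Sigma^+$.

Choose a basis of $\mathfrak n_k$ consisting of weight vectors, with weights $\alpha_i$ and coordinates $y_i$. For a multi-index $j$, put $s_j=\sum j_i\alpha_i$.

**Definition 2.1.1.** Let $I_k(A)$ be the module of functions $f:\Omega\to V\otimes A$ which satisfy $f(b\omega)=\rho(b)f(\omega)$ for $b\in\overline N(L)\Sigma M_0$, and which have for each $x\in N_0$ an expansion
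$$f(\exp(y)x)=\sum_j c_j(f,x)\,y^j\quad(y\in\mathfrak n_k),\qquad c_j(f,x)\to0 .$$

Call a power series *integral* if its coefficients have norm at most 1 and tend to 0. Call $k$ *large* if the group law of $G_k$, the projections from $G_k$ to $M_k$ and $N_k$, and $\rho|_{M_k}$ are given by integral series in exponential coordinates. All $k\gg0$ are large. Indeed, these maps are analytic near 1, their linear terms (for $\rho$, the constant term) are integral, and increasing $k$ by one multiplies the terms of degree $i$ by $\varpi^{i-1}$ (for $\rho$, by $\varpi^i$).

For large $k$, the number $\max_j|c_j(f,x)|$ depends only on the coset $N_kx$. Fix representatives $x$ for these cosets. The coefficients at the representatives identify $I_k(A)$ with a Banach module of null sequences in $V\otimes A$. For $\sigma\in\mathbb R$, let $\tau_\sigma$ be the projection which keeps the coefficients with $v(s_j)\le\sigma$. Its image is a finite free $A$-module.

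**Proposition 2.1.2.** *Under right translation, $\eta I_{k+1}(A)\subseteq I_k(A)$ for all $k\ge1$. If $k$ is large, then $G_0$ and $\Sigma^+$ act on $I_k(A)$ with norm at most 1, and*
$$\|(1-\tau_\sigma)\eta\|<p^{-\sigma}.$$

*Proof.* For $z\in\Sigma^+$ we have $(zf)(\exp(y)x)=f(\exp(\operatorname{Ad}(z^{-1})y)\,z^{-1}xz)$. Since $\operatorname{Ad}(\eta^{-1})\mathfrak n_k\subseteq\mathfrak n_{k+1}$, this gives the first claim. It also gives
$$c_j(zf,x)=s_j(z)^{-1}c_j(f,z^{-1}xz),$$
from which the bounds for $z$ and for $(1-\tau_\sigma)\eta$ follow.

For $g\in G_0$, write $xg=bx'$ with $b\in\overline N_0M_0$ and $x'\in N_0$. Factor $b^{-1}\exp(y)b=\overline n(y)m(y)n(y)$ in $G_k$. Then
$$(gf)(\exp(y)x)=\rho(b)\,\rho(m(y))\,f(n(y)x').$$
As $\operatorname{Ad}(b)$ preserves $\mathfrak g_k$, both $\rho(m(y))$ and $n(y)$ are given by integral series. So $gf\in I_k(A)$ and $\|gf\|\le\|f\|$. ∎

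### 2.2. Small slopes

In this subsection $A=E$, $\kappa=1$ and $V=V_{\rm alg}\otimes V_{\rm sm}$, with $V_{\rm sm}$ smooth and $V_{\rm alg}$ an absolutely irreducible algebraic representation of $M$. Let $\chi$ be the character by which $T$ acts on $V_{\rm alg}$. Over $\overline E$, choose a maximal torus of $M$ and a Borel subgroup of $P$ containing it. Let $\Delta_f$ be the set of simple roots of $G$ which are not roots of $M$.

We assume that the highest weight $\mu$ of $V_{\rm alg}$ is dominant for $G$. By the Borel–Weil theorem, the polynomial maps $\Phi:G\to V_{\rm alg}$ with $\Phi(\overline nmg)=m\Phi(g)$ form the irreducible representation $W_{\rm alg}$ of $G$ of highest weight $\mu$.

Call $f\in I_k(E)$ *classical* if it agrees near each point of $\Omega$ with some element of $W_{\rm alg}\otimes V_{\rm sm}$. This condition is preserved by right translation. By the transformation law and the identity theorem for power series, it says that $f$ agrees with such an element on each coset $N_kx$. So the classical functions form a finite-dimensional subspace $I_k^{\rm cl}$, which is the classical subrepresentation of [Lo, §2.5].

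**Definition 2.2.1.** A real number $\sigma$ is a *small slope* if the surjection
$$\mathrm{Ver}=\mathcal U(\mathfrak g)\otimes_{\mathcal U(\operatorname{Lie}P)}V_{\rm alg}\longrightarrow W_{\rm alg}$$
is bijective in $T$-weight $\chi-s$ whenever $v(s)\le\sigma$.

**Proposition 2.2.2.**

1. *If $\sigma$ is a small slope, the image of $\tau_\sigma$ lies in $I_k^{\rm cl}$.*
2. *If $\sigma<(\langle\mu,\beta^\vee\rangle+1)\,v(\beta|_T)$ for all $\beta\in\Delta_f$, then $\sigma$ is a small slope.*

*Proof.* (1) Since $\overline PN$ is dense in $G$, the map $\Phi\mapsto\Phi\circ\exp|_{\mathfrak n}$ is injective on $W_{\rm alg}$. It sends the $(\chi-s)$-weight space into $\bigoplus_{s_j=s}y^jV_{\rm alg}$. By the Poincaré–Birkhoff–Witt theorem, this sum has the dimension of the $(\chi-s)$-weight space of $\mathrm{Ver}$. So for $v(s)\le\sigma$ the whole sum comes from $W_{\rm alg}$. Right translation by $x^{-1}$ gives the same conclusion on each coset $N_kx$.

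(2) Extend scalars to $\overline E$. By [Hu, §21.4], $W_{\rm alg}$ is obtained from the universal module with a highest weight vector $u$ of weight $\mu$ by killing the highest weight vectors $Y_\beta^{\langle\mu,\beta^\vee\rangle+1}u$. Here $\beta$ runs over the simple roots and $Y_\beta$ spans $\mathfrak g_{-\beta}$. For $\beta\notin\Delta_f$ these vectors already vanish in $V_{\rm alg}$, so the others generate the kernel of $\mathrm{Ver}\to W_{\rm alg}$. Each $T$-weight $\chi-s$ of the kernel therefore has $v(s)\ge(\langle\mu,\beta^\vee\rangle+1)v(\beta|_T)$ for some $\beta\in\Delta_f$. ∎

## 3. Classical and overconvergent automorphic forms

Now let $G/F$ be as in §1.1, and apply §2 with $L=F_\mathfrak p$. Write $\mathbb A$ for the adèles of $F$, and $G_\infty^\circ$ for the identity component of $G_\infty=G(F\otimes\mathbb R)$. Let $\mathcal H$ be the Hecke algebra over $E$ of $G(\mathbb A_f^{(\mathfrak p)})\times G_\infty/G_\infty^\circ$. Fix an idempotent $e\in\mathcal H$ and a commutative unital subalgebra $\mathbf T^{(\mathfrak p)}\subseteq e\mathcal He$, and put $\mathbf T=E[\Sigma^+]\otimes\mathbf T^{(\mathfrak p)}$.

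Choose a compact open subgroup $K^{(\mathfrak p)}\subset G(\mathbb A_f^{(\mathfrak p)})$ under which $e$ is bi-invariant. Put $K=K^{(\mathfrak p)}G_0G_\infty^\circ$ and $\Gamma=Z_G(F)\cap K$, regarded also as a subgroup of $M_0$. A representation is *arithmetical* if some finite index subgroup of $\Gamma$ acts trivially on it. As in [Lo], we assume that $V$ is arithmetical.

### 3.1. Arithmetical weights

Let $\mathfrak h=\operatorname{Lie}H$, let $\mathfrak z\subseteq\mathfrak h$ be the $L$-span of $\log\Gamma$, and put $d=\dim\mathfrak h/\mathfrak z$. Thus $d\le\dim Z(M)$, with equality exactly when $\Gamma$ is finite. A locally analytic character of $H_0$ has the form $\exp y\mapsto\exp\ell(y)$ near 1, for a unique $L$-linear form $\ell$. It is arithmetical if and only if $\ell(\mathfrak z)=0$.

Fix a lattice $\mathfrak h_0$ which the exponential embeds in $H_0$. For $m\ge0$, let $\mathbf B_m$ be the closed polydisc over $E$ of linear forms $\ell$ on $\mathfrak h/\mathfrak z$ with $|\ell(p^m\mathfrak h_0)|\le p^{-2}$. Set
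$$A_m=\mathcal O(\mathbf B_m)\otimes_{E[\exp p^m\mathfrak h_0]}E[H_0],\qquad X_m=\operatorname{Sp}A_m,$$
where $\exp y$ maps to $\exp\ell(y)$ in the first factor. The space $X_m$ parametrises the characters of $H_0$ given on $\exp p^m\mathfrak h_0$ by some $\ell\in\mathbf B_m$.

Since $A_m$ arises by successively adjoining roots of units, $X_m$ is finite étale over $\mathbf B_m$. The closed immersion $X_m\to X_{m+1}|_{\mathbf B_m}$ is a map between étale covers, so it is open. Every affinoid family of arithmetical characters factors through some $X_m$. Hence the increasing union $\mathcal W=\bigcup X_m$ is the weight space $\widehat H_0^{arith}$ of [Lo]. It is smooth of pure dimension $d$.

### 3.2. Overconvergent forms

**Definition 3.2.1.** For a Banach $A_m$-algebra $A$, with its tautological character, put
$$\mathcal S_k(A)=e\cdot\{\phi:G(F)\backslash G(\mathbb A)\to I_k(A)\ \mid\ \phi(gu)=u_\mathfrak p^{-1}\phi(g)\text{ for }u\in K\}.$$
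If $A$ is a field, corresponding to a weight $\kappa$, we write $\mathcal S_k(\kappa)$.

For $A=\mathcal O(X)$ this is the space $M(e\otimes e_{G_0},X,V,k)$ of [Lo]. If $z\in\Sigma^+$ then $M_0N_0z\subseteq zG_0$, so $G_0zG_0$ is the disjoint union of the cosets $\overline nzG_0$ for $\overline n\in\overline N_0/z\overline N_0z^{-1}$. Its Hecke operator is
$$(U_z\phi)(g)=\sum_{\overline n}\overline nz\cdot\phi(g\overline nz).$$
Multiplying representatives gives $U_zU_{z'}=U_{zz'}$, so $\mathbf T$ acts on $\mathcal S_k(A)$. (In defining this action, [Lo] divides $U_z$ by the number of cosets, which amounts to an automorphism of $\mathbf T$.) We put $U=U_\eta$.

**Proposition 3.2.2.** *Let $k$ be large for $A_m$.*

1. *$\mathcal S_k(A)$ is a Banach module, equal to $\mathcal S_k(A_m)\widehat\otimes_{A_m}A$.*
2. *$U$ maps $\mathcal S_{k+1}(A)$ into $\mathcal S_k(A)$.*
3. *For any $\varepsilon>0$ there are an integer $n$ and bounded $A_m$-linear maps $a:A_m^n\to\mathcal S_k(A_m)$ and $b:\mathcal S_k(A_m)\to A_m^n$ with $\|U-ab\|<\varepsilon$.*

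*Proof.* The set $G(F)\backslash G(\mathbb A)/K$ is finite [PR, thm. 5.1]. Evaluation at representatives $g_1,\dots,g_h$ identifies the module in braces with $\bigoplus_iI_k(A)^{\Gamma_i}$, where $\Gamma_i=K\cap g_i^{-1}G(F)g_i$. The image of $\Gamma_i$ in $G^{\rm ad}(\mathbb A)$ is a discrete, relatively compact subgroup, so it is finite; the kernel is $\Gamma$. As $\Gamma$ is central, it acts on $I_k(A)$ through $\rho$. Thus $\Gamma_i$ acts through a finite quotient independent of $A$.

Averaging over these quotients and then applying $e$ gives a projector $\epsilon$ from $I_k(A)^h$ onto $\mathcal S_k(A)$. It is given by a matrix over $E[G_0]$ independent of $A$. This proves (1), and (2) follows from proposition 2.1.2.

In the same coordinates, $U$ is given by a matrix whose entries are sums of elements $g\eta g'$ with $g,g'\in G_0$. Replace each of these by $g\tau_\sigma\eta g'$, and follow the resulting matrix by $\epsilon$. This operator factors through a finite free module. By proposition 2.1.2 it is within $\|\epsilon\|p^{-\sigma}$ of $U$, which proves (3). ∎

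**Definition 3.2.3.** Let $E'$ be a complete extension of $E$. A *finite slope system* over $E'$ is a weight $\kappa\in\mathcal W(E')$ together with a homomorphism $\lambda:\mathbf T\to E'$, such that $\lambda(U)\ne0$ and some $\mathcal S_k(\kappa)$ contains a nonzero $\lambda$-eigenvector $\phi$.

Since $\phi=\lambda(U)^{-n}U_{\eta^n}\phi$ and $\eta^nI_{k+n}\subseteq I_k$, such a $\phi$ lies in $\mathcal S_k(\kappa)$ for every $k$ for which $I_k$ is $G_0$-stable. So all the values of $k$ allowed in [Lo], large or not, give the same systems. The choice of $\eta$ is also immaterial, since every element of $\Sigma^+$ divides a power of $\eta$.

### 3.3. The classical subspace

Let $V$ be as in §2.2 and $\kappa=1$; other locally algebraic weights can be absorbed into $V$. A form is *classical* if its values are.

**Theorem 3.3.1.** *Let $c\in\overline E^\times$, and suppose that $\operatorname{ord}_pc$ is a small slope. Then every form killed by a power of $U-c$ is classical.*

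*Proof.* We may enlarge $E$ and $k$, so that $c\in E$ and $k$ is large. Let $\|\phi\|'$ be the maximum of the norms of the values of $\phi$ in $I_k(E)/I_k^{\rm cl}$. On this quotient $G_0$ acts isometrically and $\eta$ has norm less than $|c|$, by propositions 2.1.2 and 2.2.2. Hence $\|(U-c)\phi\|'=|c|\,\|\phi\|'$ for all $\phi$. If $(U-c)^n\phi=0$, it follows that $\|\phi\|'=0$. ∎

**Remark 3.3.2.** We recall the usual translation into automorphic representations, which is not needed below. Let $\mathcal A$ be the space of smooth functions $\psi:G(\mathbb A)/G_\infty^\circ\to W_{\rm alg}$ with $\psi(\gamma g)=\gamma\psi(g)$ for $\gamma\in G(F)$. After extending scalars, it is the direct sum of the finite parts of the automorphic representations of weight $W_{\rm alg}$ (cf. [Gr, §8]).

Send a classical form $\phi$ to $g\mapsto g_\mathfrak p\Phi_g$, where $\Phi_g\in W_{\rm alg}\otimes V_{\rm sm}$ agrees with $\phi(g)$ near 1. By Frobenius reciprocity this identifies the classical forms in $\mathcal S_k(E)$ with $e(\mathcal A^{G_k}\otimes V_{\rm sm})^{\overline N_0M_0}$. Up to a nonzero scalar, $U^n$ becomes averaging over $\eta^{-n}\overline N_0\eta^n$ followed by $\eta^n$. These groups exhaust $\overline N(L)$, so a power of $U$ kills a vector exactly when it dies in the Jacquet module for $\overline N$.

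We may take $V_{\rm sm}=E[M_0/M_k]$ with $k\gg0$. So a constituent $\pi$ with $e\pi\ne0$ gives a finite slope system for some $V_{\rm sm}$ if and only if the Jacquet module of $\pi_\mathfrak p$ is nonzero. Equivalently, $\pi_\mathfrak p$ is a subquotient of a representation induced from $P$ [Ca, §6.3].

### 3.4. Reduction to a finite matrix

We return to a general arithmetical $V$.

**Lemma 3.4.1.** *Let $a:Y\to Y'$ and $b:Y'\to Y$ be maps of modules. Then $a$ induces an isomorphism $\operatorname{coker}(1-ba)\to\operatorname{coker}(1-ab)$.*

*Proof.* We have $a(1-ba)=(1-ab)a$ and $b(1-ab)=(1-ba)b$, so $a$ and $b$ induce maps between the cokernels. On these, $ba$ and $ab$ act as the identity. ∎

Let $R_m=A_m\langle p^mt\rangle$. The affinoids $\operatorname{Sp}R_m=X_m\times\{|t|\le p^m\}$ form an increasing admissible cover of $\mathcal W\times\mathbf A^1$. For a Banach $R_m$-algebra $R$, define an $R\otimes\mathbf T$-module
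$$\mathcal F(R)=\mathcal S_k(R)/(1-tU)\mathcal S_k(R).$$

**Proposition 3.4.2.** *The module $\mathcal F(R)$ does not depend on the large integer $k$. There is a square matrix $Q\equiv1\bmod t$ over $R_m$ such that $\mathcal F(R)\cong R^n/QR^n$, naturally in $R$. In particular, $\mathcal F(R)=\mathcal F(R_m)\otimes_{R_m}R$.*

*Proof.* For the first claim, apply the lemma to the inclusion $\mathcal S_k(R)\to\mathcal S_{k+1}(R)$ and the map $tU$ in the other direction.

By proposition 3.2.2(3), $U=ab+U'$ on $\mathcal S_k(A_m)$ with $\|U'\|<p^{-m}$. So $1-tU'$ has a bounded inverse on $\mathcal S_k(R_m)$. Putting $b'=tb(1-tU')^{-1}$, we get
$$1-tU=(1-ab')(1-tU').$$
All these maps extend to $R$ by proposition 3.2.2(1). Hence $\mathcal F(R)$ is the cokernel of $1-ab'$. By the lemma, it is the cokernel of $Q=1-b'a$ on $R^n$. ∎

### 3.5. Hypersurfaces

By a *hypersurface* we mean a closed analytic subset of pure codimension 1, possibly empty.

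**Lemma 3.5.1.** *Let $\pi:X\to\mathbf B$ be a finite étale map to a closed polydisc, and $Z\subset X\times\mathbf A^1$ a hypersurface disjoint from $t=0$. Then $Z$ is the zero set of an analytic function $1+\sum_{i\ge1}a_it^i$, with $a_i\in\mathcal O(X)$.*

*Proof.* First suppose $X=\mathbf B$. The Tate algebra $\mathcal O(X)\langle p^rt\rangle$ is factorial, so the radical ideal of $Z$ in it has a generator $g_r$. The function $g_r(x,0)$ has no zeros, so we may normalise it to be 1. Radical ideals stay radical on affinoid subdomains, so $g_{r+1}=u_rg_r$ for a unit $u_r$ of $\mathcal O(X)\langle p^rt\rangle$ with $u_r(x,0)=1$.

A unit of a Tate algebra has the same norm as its constant term. Therefore $|u_r-1|\le p^{s-r}$ on $|t|\le p^s$, for $s\le r$. So on each such region the $g_r$ converge to a unit multiple of $g_s$, and their limit is the required function.

In general, the diagonal is open and closed in $X\times_{\mathbf B}X$. Write its idempotent as $\sum_{i=1}^nf_i\otimes h_i$, scaled so that $|h_i|\le1$. Let $\mathbf B'$ be the closed unit polydisc of dimension $n$, and put
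$$Z'=\Big\{(x,u,t)\in X\times\mathbf B'\times\mathbf A^1:\ \big(x,\ t\textstyle\sum_iu_if_i(x)\big)\in Z\Big\}.$$
As $X$ is smooth, $Z$ is locally defined by one equation, and hence so is $Z'$. Since $Z'$ misses $t=0$, it contains no component of the ambient space, so it is a hypersurface. Its image $Z''$ under the finite map to $\mathbf B\times\mathbf B'\times\mathbf A^1$ is a hypersurface missing $t=0$, to which the first case applies.

For geometric points $x,x'$ in the same fibre of $\pi$, the sum $\sum_i h_i(x)f_i(x')$ is 1 if $x=x'$ and 0 otherwise. So the fibre of $Z''$ over $(\pi(x),h(x))$ is the fibre of $Z$ over $x$. Pulling back the equation of $Z''$ along $(\pi,h)$ finishes the proof. ∎

### 3.6. The eigenvariety

**Theorem 3.6.1.** *There are a reduced rigid space $D$ over $E$, a morphism $w:D\to\mathcal W$ and an $E$-algebra homomorphism $\Psi:\mathbf T\to\mathcal O(D)$ with the following properties.*

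1. *$\Psi(U)$ is a unit, the map $\nu=(w,\Psi(U)^{-1}):D\to\mathcal W\times\mathbf A^1$ is finite, and $\Psi(\mathbf T)$ generates $\nu_*\mathcal O_D$.*
2. *For each complete extension $E'/E$, evaluation of $w$ and $\Psi$ is a bijection from $D(E')$ to the set of finite slope systems over $E'$.*
3. *Every irreducible component of $D$ has dimension $d=\dim\mathcal W$.*
4. *The image of $D$, and of each of its irreducible components, is Zariski-open in $\mathcal W$.*
5. *If $\log\Gamma$ spans $\mathfrak z$ over $\mathbb Q_p$, for instance if $L=\mathbb Q_p$ or $\Gamma$ is finite, then $w(D)$ meets only finitely many components of $\mathcal W$.*

*Proof.* (1) Let $B_m$ be the image of $R_m\otimes\mathbf T$ in $\operatorname{End}_{R_m}\mathcal F(R_m)$. It is a finite $R_m$-algebra in which $tU=1$. The map $R_{m+1}\to R_m$ is flat, and flat base change commutes with images and with endomorphisms of finitely presented modules. So proposition 3.4.2 gives $B_{m+1}\otimes_{R_{m+1}}R_m=B_m$. The spaces $D_m=(\operatorname{Sp}B_m)_{\rm red}$ therefore glue to a space $D$ satisfying (1).

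(2) Take $\kappa\in X_m(E')$, $c\in E'$ with $|c|\le p^m$, and $\lambda:\mathbf T\to E'$. They define a homomorphism $\theta:R_m\otimes\mathbf T\to E'$ with $\theta(t)=c$. The support of a finitely generated module is cut out by its annihilator, so $\theta$ factors through $B_m$ if and only if $\mathcal F(R_m)\otimes_\theta E'\ne0$.

Put $R'=E'\langle p^mt\rangle$, an $R_m$-algebra via $\kappa$. By proposition 3.4.2, the last condition says that the character $(c,\lambda)$ of $E'[t]\otimes\mathbf T$ is a quotient of $\mathcal F(R')$. This module is finite-dimensional over $E'$, as $\det Q$ is nonzero in $R'$. So it has that character as a quotient if and only if it has it as a submodule.

Now $\mathcal S_k(R')$ consists of the power series over $\mathcal S_k(\kappa)$ converging on $|t|\le p^m$. On it, $t-c$ and $1-tU$ commute, and both are injective, as one sees from lowest order terms. Their cokernels are $\mathcal S_k(\kappa)$ and $\mathcal F(R')$. The snake lemma gives a $\mathbf T$-equivariant isomorphism
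$$\ker\big(t-c\mid\mathcal F(R')\big)\cong\ker\big(1-cU\mid\mathcal S_k(\kappa)\big).$$
Thus $\theta$ is a point of $D_m$ exactly when $(\kappa,\lambda)$ is a finite slope system and $c=\lambda(U)^{-1}$. Letting $m$ grow proves (2).

(3) The determinant $q=\det Q$ has constant term 1 in $t$, so it is not a zero-divisor. The adjugate of $Q$ defines a map $R_m^n/QR_m^n\to(R_m/q)^n$. This is injective, since $\operatorname{adj}(Q)x=qy$ implies $qx=qQy$ and hence $x=Qy$. Evaluating endomorphisms on generators, we get injections of $R_m$-modules
$$B_m\hookrightarrow\mathcal F(R_m)^n\hookrightarrow(R_m/q)^{n^2}.$$

A minimal prime $\mathfrak P$ of $B_m$ is the annihilator of an element. Its preimage $\mathfrak q$ in $R_m$ is therefore an associated prime of $R_m/q$. The ring $R_m$ is regular of pure dimension $d+1$, and the associated primes of a nonzero principal ideal in a normal domain have height 1 [Ma, thm. 11.5]. So $\dim B_m/\mathfrak P=\dim R_m/\mathfrak q=d$.

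(4) Let $C$ be $D$ or one of its irreducible components. By (1) and (3), $\nu(C)$ is a hypersurface missing $t=0$. Over $X_m$ it has an equation $1+\sum a_it^i$, by lemma 3.5.1. A non-constant $p$-adic entire function has a zero, so the complement of $w(C)$ in $X_m$ is the common zero set of the $a_i$.

(5) Let $\Gamma'\subseteq\Gamma$ be a finite index subgroup acting trivially on $V$. A form of weight $\kappa$ satisfies $\phi(g)=\phi(g\gamma)=\kappa(\gamma)^{-1}\phi(g)$ for $\gamma\in\Gamma'$. So every weight in $w(D)$ kills the closure of the image of $\Gamma'$ in $H_0$. By hypothesis, this closure contains $\exp(\mathfrak z\cap p^m\mathfrak h_0)$ for some $m$.

The quotient of $H_0$ by the latter group contains $\mathcal O_L^d$ with finite index. Its variety of locally analytic characters, which contains $w(D)$, is thus finite étale over that of $\mathcal O_L^d$. The character variety of $\mathcal O_L^d$ is geometrically connected, being an open polydisc over $\mathbb C_p$ [ST, §3]. So the cover has finitely many connected components, and (5) follows. ∎

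**Remark 3.6.2.** Reducedness, (1) and (2) determine $D$. Indeed, $\mathcal O(D_m)$ must be the quotient of $R_m\otimes\mathbf T$ by the common kernel of the finite slope systems lying over $\operatorname{Sp}R_m$. So $D$ is the space constructed in [Lo].

### 3.7. Density of classical points

A weight $\kappa$ is *locally algebraic* if it agrees near 1 with a character $\kappa_{\rm alg}\in X^\bullet(H)$. By a *cone* we mean a subset of $X^\bullet(H)\otimes\mathbb R$ defined by finitely many inequalities $\varphi_i>c_i$, with $\varphi_i$ linear and $c_i\ge0$. The next definition is that of [Lo, §3.13], as amended in the corrigendum.

**Definition 3.7.1.** A component $\mathcal W^0$ of $\mathcal W$ is *good* if, for every non-empty cone, the locally algebraic $\kappa\in\mathcal W^0$ with $\kappa_{\rm alg}$ in the cone are Zariski-dense both in $\mathcal W^0$ and in arbitrarily small affinoid neighbourhoods of each locally algebraic point of $\mathcal W^0$.

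**Corollary 3.7.2.** *If $V$ is locally algebraic and $\mathcal W^0$ is good, the points arising from classical forms are Zariski-dense in $w^{-1}(\mathcal W^0)$.*

*Proof.* Let $C$ be an irreducible component of $D$ over $\mathcal W^0$. By theorem 3.6.1(4), some $C\cap D_m$ has a point of locally algebraic weight $\kappa_0$.

Write $q=\det Q=\sum q_i(p^mt)^i$, and let $j$ be the last index at which $|q_j(\kappa_0)|$ is maximal. On any small enough affinoid neighbourhood $X$ of $\kappa_0$, the function $q_j$ is a unit and $|q_i/q_j|\le1$, strictly for $i>j$. By Weierstrass division, $\mathcal O(X)\langle p^mt\rangle/q$ is finite over $\mathcal O(X)$. Since $q$ kills $B_m$, the space $C_X=C\cap D_m\cap w^{-1}(X)$ is finite over $X$.

Over $\overline E$, the representation $V$ is a finite sum of terms $V_{\rm alg}\otimes V_{\rm sm}$. Consider the cone given by $\langle\,\cdot\,,\beta^\vee\rangle>c$ for all $\beta\in\Delta_f$. It is non-empty, as it contains all large multiples of $\det(\operatorname{Ad}|\mathfrak n)$. Take $c\gg0$. Then for $\kappa_{\rm alg}$ in this cone, each summand of $V\otimes\kappa$ has dominant highest weight and has $m$ as a small slope, by proposition 2.2.2(2). Points of $D_m$ have $\operatorname{ord}_p\lambda(U)\le m$, so those lying over such $\kappa$ are classical by theorem 3.3.1.

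As $\mathcal W^0$ is good, we may choose $X$ so that these $\kappa$ are Zariski-dense in it. Replacing $X$ by the connected component of $\kappa_0$, we may also take it to be irreducible. Then $C_X\to X$ is surjective, since it is finite and both spaces have dimension $d$.

Let $C'$ be the Zariski closure of the classical points of $C$. The image of $C'\cap C_X$ is closed and dense in $X$, so it equals $X$. Hence $\dim C'=d$ and $C'=C$. ∎

## 4. An example

We show that the hypothesis in theorem 3.6.1(5) cannot be dropped. Let $F$ be real quadratic with $p$ inert. Take $G=P=\mathbb G_m$, $G_0=\mathcal O_L^\times$, $V$ trivial, and $e$ the idempotent of the maximal compact subgroup of $G(\mathbb A_f^{(\mathfrak p)})$. Then $\Gamma$ is the infinite group of totally positive units. So $\mathfrak z=\mathfrak h=L$, and every component of $\mathcal W$ is a point.

Let $\xi$ be a Dirichlet character of $p$-power conductor, viewed as an idèle class character. Then $\phi=\xi\circ N_{F/\mathbb Q}$ is an eigenform of weight $\phi^{-1}|_{G_0}$, with $U\phi=\phi(\eta)\phi\ne0$. The norm maps $\mathcal O_L^\times$ onto $\mathbb Z_p^\times$, so these weights have unbounded order. Thus $w(D)$ meets infinitely many components of $\mathcal W$.
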